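# Exact Low Bias Law of Quantum Spin Assisted Tunneling in Half Metallic Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero temperature current between two half metallic double exchange ferromagnets is obtained at low bias, with no mean-field decoupling and no expansion in $1/S$. We prove that the ratio of the antiparallel to the parallel current is asymptotically $g(eV/D)^{3/2}/15\pi^2(2S+n)$. Here $D$ is the exact spin stiffness, $n$ is the band filling, and $g=1$ for tunneling into the bulk and $2$ for tunneling into a free surface. The law holds for any Hund's coupling, Coulomb repulsion and filling at which the polarized state is strictly stable. Mean-field theory always underestimates the antiparallel current, at a surface by more than a factor of two.

---

In Julliere's model [1], the tunnel magnetoresistance (TMR) of electrodes with spin polarization $P$ is

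$$\frac{\Delta R}{R}=\frac{R_{AP}-R_P}{R_P}=\frac{2P^2}{1-P^2},\tag{1}$$

where the subscripts denote parallel (P) and antiparallel (AP) magnetizations. A junction of half metals should then carry no AP current. Manganite junctions do carry one, and their conductance grows with the bias [2]. Their electrodes are described by the double exchange (DE) model [3],

$$H=\sum_{rj,\sigma}h_{rj}c^\dagger_{r\sigma}c_{j\sigma}+J_H\sum_r\Big(S\sum_\sigma n_{r\sigma}-\vec S_r\cdot\vec\sigma_r\Big)+U\sum_r n_{r\uparrow}n_{r\downarrow},\tag{2}$$

with $h_{rj}=-t$ for nearest neighbors, $h_{rr}=-\mu$, and local spins of size $S$.

Gu, Sheng and Ting [4] showed that the quantum nature of these spins opens the AP channel. At zero temperature and small bias, their Schwinger boson mean-field theory for $J_H=\infty$ gives

$$G(\theta)=\frac{G_0}{2}\Big[1+\cos\theta+\frac{(eV/D_0)^{3/2}}{3\pi^2\bar w}\Big],\qquad \bar w=2S+n,\qquad D_0=\frac{t\gamma}{\bar w}.\tag{3}$$

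Here $\theta$ is the angle between the magnetizations, and $\gamma=\langle c^\dagger_{r\uparrow}c_{j\uparrow}\rangle$ on a bulk bond.

The minority states behind Eq. (3) are the nonquasiparticle states of Edwards and Hertz [5]. Irkhin, Katsnelson and coworkers obtained their $E^{3/2}$ onset from perturbation theory, ladder approximations and the $1/S$ expansion [6]. They extended the analysis to surfaces, keeping bulk magnons [7]. McCann and Fal'ko calculated the junction current to lowest order in the electron-magnon interaction [8]. Exact solutions exist for an empty band [9]. At finite filling, however, the magnon can excite any number of electron-hole pairs, and already the first quantum correction to the stiffness is not small for $S=3/2$ [10]. To our knowledge, neither the exponent nor the coefficient in Eq. (3) has been established beyond such approximations.

In this work we determine both exactly. The exponent survives to all orders, and every vertex correction to the coefficient is absorbed in the true stiffness.

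Each electrode occupies a lattice $\Lambda$ of unit spacing, either $\mathbb Z^3$ ($g=1$) or the half space $r_3\ge1$ ($g=2$). We allow $t>0$, $|\mu|<6t$, $0<J_H\le\infty$ and $0\le U<\infty$. Energies are measured from the fully polarized Fermi sea $\Omega$. The electrodes may have different parameters, and are coupled by

$$H_T=\sum_{xx',\sigma}\big(T_{x'x}c^{R\dagger}_{x'\sigma}c^L_{x\sigma}+{\rm h.c.}\big),\tag{4}$$

with finitely many nonzero but otherwise arbitrary $T_{x'x}$. A single link between bulk sites gives the constant matrix element of Ref. [4]. As there, the current is taken to second order in $H_T$.

We show below that there is a finite threshold $S_c(J_H,U,n,\Lambda)$ such that a state with one reversed spin lies below $\Omega$ if and only if $S<S_c$. In that case $\Omega$ is not a ground state. We therefore assume $S>S_c$ in both electrodes, which excludes only the borderline value.

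**Theorem.** *There is a constant $D$ with $0<D<D_0$, the same for both lattices, with the following property. For any finite combination $c^\dagger_\sigma=\sum_xp_xc^\dagger_{x\sigma}$, the functions $\mathcal G_\sigma(\tau)=\langle\Omega|c_\sigma e^{-\tau H}c^\dagger_\sigma|\Omega\rangle$ obey*

$$\mathcal G_\downarrow(\tau)=\frac{g\,\mathcal G_\uparrow(\tau)}{\bar w\,(4\pi D\tau)^{3/2}}+o(\tau^{-5/2}),\qquad\tau\to\infty.\tag{5}$$

*$D$ is the exact bulk spin stiffness: as $q\to0$, the magnon spectral weight concentrates at $Dq^2$. At zero temperature the junction current is*

$$I(\theta)=I_P\cos^2(\theta/2)+I_{AP}\sin^2(\theta/2),\tag{6}$$

*where $I_P$ is the current of free spinless fermions. If the linear P conductance is nonzero, then as $V\to0^+$*

$$\frac{I_{AP}}{I_P}=\frac{g}{15\pi^2(2S+n)}\Big(\frac{eV}{D}\Big)^{3/2}[1+o(1)],\tag{7}$$

*with $g,S,n,D$ those of the electrode that receives the electrons.*

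The proof has six steps. It combines correctors and operator-norm estimates from homogenization theory [11], the pull-through formula [12], and Nash's moment method [13]. We take $t$ as the energy unit. Positive constants $c,C$ depend only on the model, on $p_x$, and on any subscripts shown.

**(i)** We first write down the sector with one reversed spin exactly. In the polarized sector the $f_r=c_{r\uparrow}$ are free fermions, with $\epsilon_k=-2t\sum_i\cos k_i-\mu$. Their modes $u_k(r)$ are $e^{ik\cdot r}$, or $\sqrt2\,e^{ik_\parallel\cdot r}\sin k_3r_3$ in the half space. Let $a_k$ annihilate a particle if $\epsilon_k>0$ and a hole if $\epsilon_k<0$. With $\int$ the normalized integral over modes,

$$f_r=A_r+B_r^\dagger,\quad A_r=\int_{\epsilon_k>0}\!u_k(r)a_k,\quad B_r=\int_{\epsilon_k<0}\!u_k(r)a_k,\quad K=\int|\epsilon_k|a_k^\dagger a_k.\tag{8}$$

We need four elementary facts.

(a) The function $\int u_k(r)\bar u_k(j)\delta(E-\epsilon_k)$ is bounded and continuous in $E$. In the bulk its Fourier transform is a product of three Bessel functions, which is integrable. In the half space one subtracts a mirror image.

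(b) Call a *polynomial* a vector made from $\Omega$ by a polynomial in the $A_x^\dagger,B_x^\dagger$, or in their restrictions to a range of energies. Polynomials form a core for $K$. Any finite computation with them involves only $h$ and kernels of its spectral projections. Mirror images vanish at large depth, by the Riemann–Lebesgue lemma. So such a computation tends to its bulk value when it is moved deep into the half space.

(c) The numbers $\gamma_{rj}=\{B_r,B_j^\dagger\}$ are at least $c$ on all bonds. To see this, fix the momenta transverse to the bond, so that the occupied states are $|k|<k_0$. They contribute a nonnegative multiple of $\sin k_0$, or of $\sin k_0-\sin[(2r_3+1)k_0]/(2r_3+1)$ for a bond normal to the surface. Both are positive for $0<k_0<\pi$, and $\gamma_{rj}\to\gamma$ at large depth.

(d) Let $\nabla$ denote differences across bonds. Summing the differences of $\|\phi_r\|^2$ along $r_3$ gives

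$$\sum_{1\le r_3\le\ell}\|\phi_r\|^2\le2\ell\,\|\phi\|\,\|\nabla\phi\|.\tag{9}$$

A state with one reversed spin has the form $\sum_r(S_r^-\phi_r+c^\dagger_{r\downarrow}\psi_r)$, with $\phi_r,\psi_r$ in the Fock space of the $a_k$. Put $\chi_r=\psi_r-f_r\phi_r$, $\Phi=(\phi,\chi)$ and $n_r=f_r^\dagger f_r$. Brackets denote the plain inner product of such pairs. By Eq. (2), the physical norm and the energy are

$$\langle\Phi,M\Phi\rangle=\sum_r\big(2S\|\phi_r\|^2+\|\psi_r\|^2\big),$$

$$Q(\Phi)=\sum_r\big[2S\langle\phi_r,K\phi_r\rangle+\langle\psi_r,K\psi_r\rangle+\langle\chi_r,(2SJ_H+Un_r)\chi_r\rangle\big]+\sum_{rj}h_{rj}\langle\psi_r,\psi_j\rangle.\tag{10}$$

For $J_H=\infty$ one sets $\chi=0$ throughout. The operator $M$ is on-site and bounded, with bounded inverse. If $\Pi\Phi=\phi$, then $\Pi M\Pi^*=w$, with $w_r=2S+n_r$.

From $[K,f_r]=-\sum_jh_{rj}f_j$, the Hamiltonian is $H=M^{-1}Q=K+W$, where

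$$(W\Phi)_r=\Big(-J_Hf_r^\dagger\chi_r,\ \sum_jh_{rj}[\chi_j+f_j(\phi_j-\phi_r)]+[J_H(2S+1-n_r)+Un_r]\chi_r\Big),$$

$$(W\phi)_r=\frac1{2S+1}\sum_jh_{rj}f_r^\dagger f_j(\phi_j-\phi_r)\qquad(J_H=\infty).\tag{11}$$

In both cases $W$ is bounded, has finite range, and depends on $\Phi$ only through $\nabla\phi$ and $\chi$.

**(ii)** We next show that $Q$ is comparable to
$$\mathcal E(\Phi)=\langle\Phi,K\Phi\rangle+\|\nabla\phi\|^2+\|\chi\|^2.$$
Define $a_k\Phi=(a_k\phi,-a_k\chi)$. In $\langle\psi_r,K\psi_r\rangle=\int|\epsilon_k|\|a_k\psi_r\|^2$ insert

$$a_k\psi_r=\bar u_k(r)1_{\epsilon_k<0}\,\phi_r-(f_ra_k\phi_r-a_k\chi_r),\qquad \int_{\epsilon_k<0}|\epsilon_k|u_k(r)a_k=-\sum_jh_{rj}B_j.$$

The first two terms of $Q$ become $\int|\epsilon_k|\langle a_k\Phi,Ma_k\Phi\rangle$ plus

$$\sum_{rj}h_{rj}\big[-\gamma_{rj}\|\phi_r\|^2+2\,{\rm Re}\langle\phi_r,f_rB_j\phi_r-B_j\chi_r\rangle\big].$$

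In the last term of $Q$ use $f_r^\dagger f_j=\gamma_{rj}+A_r^\dagger A_j-B_j^\dagger B_r+B_rA_j+A_r^\dagger B_j^\dagger$. Exchanging $r$ and $j$ in the term that contains $B_jA_r$, we obtain

$$Q=\int|\epsilon_k|\langle a_k\Phi,Ma_k\Phi\rangle+t\sum_{\rm bonds}\gamma_{rj}\|\phi_r-\phi_j\|^2+\sum_r\langle\chi_r,(2SJ_H+Un_r)\chi_r\rangle+\mathcal R,\tag{12}$$

$$\begin{aligned}\mathcal R={\rm Re}\sum_{rj}h_{rj}\big[&\langle A_r\phi_r,A_j\phi_j\rangle-\langle B_j\phi_r,B_r\phi_j\rangle+2\langle B_j\phi_r,B_r\phi_r\rangle+2\langle\phi_r-\phi_j,B_rA_j\phi_j\rangle\\&+2\langle\chi_r,A_j\phi_j+B_j^\dagger(\phi_j-\phi_r)\rangle+\langle\chi_r,\chi_j\rangle\big].\end{aligned}\tag{13}$$

Let $Y^2=\sum_{|j-r|\le1}(\|A_j\phi_r\|^2+\|B_j\phi_r\|^2)$. Then
$$|\mathcal R|\le C(Y+\|\chi\|)(Y+\|\chi\|+\|\nabla\phi\|),$$
with $C$ independent of $S$.

Fix $0<\kappa\le1$. Call a mode *soft* if $|\epsilon_k|\le\kappa$ and *hard* otherwise, and let $Y_s$ be $Y$ with only the soft modes kept. We claim that

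$$Y_s^2\le C\kappa^{1/5}\big(\langle\phi,K\phi\rangle+\|\nabla\phi\|^2\big),\qquad Y^2\le C\kappa^{1/5}\|\nabla\phi\|^2+C\kappa^{-1}\langle\phi,K\phi\rangle.\tag{14}$$

This estimate expresses the known role of recoil in softening Fermi edge singularities [14].

To prove it, let $o_r$ be the part of $A_r$ or $B_r$ in the shell $\delta/2<|\epsilon_k|\le\delta$. Then $\|o_r\|^2\le C\delta$ by (a), and $\sum_ro_r^\dagger o_r\le2K/\delta$ by orthonormality of the modes. Tile $\Lambda$ with cubes of side $\ell$, and split $\phi$ in each cube into its average and the remainder. The averages contribute at most $C\delta^{-1}\ell^{-3}\langle\phi,K\phi\rangle$, by convexity. The remainders contribute at most $C\delta\ell^2\|\nabla\phi\|^2$, by the Poincaré inequality. For $\ell=\lceil\delta^{-2/5}\rceil$ both coefficients are $O(\delta^{1/5})$. Summing the square roots over $\delta=2^{-i}\kappa$ gives the first bound. The hard modes contribute at most $C\kappa^{-1}\langle\phi,K\phi\rangle$ by the Schwarz inequality, which gives the second.

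We have $w_r-\bar w=(\gamma_{rr}-n)+A_r^\dagger A_r-B_r^\dagger B_r+B_rA_r+A_r^\dagger B_r^\dagger$. So Eqs. (9) and (14) also give, for every $\eta>0$,

$$|\langle\phi,(w-\bar w)\phi\rangle|\le\eta\|\phi\|^2+C_\eta\|\phi\|\,\mathcal E(\phi)^{1/2}.\tag{15}$$

Now put $X=\langle\phi,K\phi\rangle+J_H\|\chi\|^2$. By Eq. (10), $Q=Q|_{S=0}+2SX$ increases with $S$, regarded as a real parameter. Define $S_c$ as the least $S\ge0$ with $Q\ge0$. Equations (12)–(14) with small $\kappa$ give

$$Q\ge\int|\epsilon_k|\langle a_k\Phi,Ma_k\Phi\rangle+c\|\nabla\phi\|^2+2SJ_H\|\chi\|^2-CX,$$

with $c,C$ independent of $S$. The first term is at least $2S\langle\phi,K\phi\rangle$, so $S_c$ is finite. For $S>S_c$ we also have $Q\ge2(S-S_c)X$. A convex combination of the two lower bounds, together with Eq. (14) for the upper bound, yields

$$c\,\mathcal E\le Q\le C\,\mathcal E.\tag{16}$$

By (b), $Q\ge0$ in the half space implies $Q\ge0$ in the bulk. Hence Eq. (16) holds in the bulk whenever $S$ exceeds the half space threshold.

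**(iii)** We now show that at long times the magnon decouples from the fermions. Let $\omega=\nabla^*\nabla$, which has eigenvalues $\omega(q)=2\sum_i(1-\cos q_i)$. Put $\mathcal U(\tau)=e^{-\tau H}M^{-1}$. The claim is that, for some $D\in(0,D_0)$ and $H_0=K+D\omega$,

$$\big\|\mathcal U(\tau)-\bar w^{-1}\Pi^*e^{-\tau H_0}\Pi\big\|\to0\qquad(\tau\to\infty)\tag{17}$$

in operator norm.

Factor the Fock space into hard and soft parts. Define $M^\kappa$ and $Q^\kappa$ on the hard part by keeping only hard modes in $M$ and in the operators of Eqs. (12) and (13). Let $K_s$ be the soft part of $K$. The soft part of $f_r$ has norm $O(\kappa^{1/2})$, and the soft $a_k$ commute with $M^\kappa$. Equation (14) therefore gives

$$\|M-M^\kappa\|\le C\kappa^{1/2},\qquad|Q-Q^\kappa-K_sM^\kappa|\le C\kappa^{1/10}\mathcal E.\tag{18}$$

By Eq. (16), for small $\kappa$ the forms $Q+\lambda M$ and $Q^\kappa+(\lambda+K_s)M^\kappa$ agree up to a factor $1\pm C\kappa^{1/10}$. Their inverses then differ in norm by at most $C\kappa^{1/10}/\lambda$. In the second form $K_s$ only shifts $\lambda$, so it suffices to study the hard problem.

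Write $\Phi_r=\xi_rv+\Phi_r^\perp$, where $v=(\Omega,0)$ and $\xi$ is a scalar function. Equations (16) and (18) give $Q^\kappa\ge c\|\nabla\xi\|^2+c\kappa\|\Phi^\perp\|^2$. From Eqs. (12) and (13),

$$Q^\kappa(\Phi',\Phi)=\langle\nabla\xi',t\gamma\nabla\xi+b^*\Phi^\perp\rangle+\langle\Phi'^\perp,b\nabla\xi+Q^\perp\Phi^\perp\rangle.\tag{19}$$

Here $\gamma$ multiplies each bond by $\gamma_{rj}$, and $Q^\perp$ is the block of $Q^\kappa$ orthogonal to $v$. The coupling is $(b\nabla\xi)_r=\sum_jb_{rj}(\xi_j-\xi_r)$, with $b_{rj}=-t(A_r^\dagger B_j^\dagger\Omega,B_j^\dagger\Omega)$ on bonds, in terms of hard operators.

In the bulk, let $z(r)$ be the translate by $r$ of a vector $z\perp v$. Then $Q^\perp$ maps the configuration $z(r)$ to $(\mathcal Lz)(r)$, which defines $\mathcal L$. Applying the lower bound on $Q^\kappa$ to slowly cut off configurations shows that $\mathcal L\ge c\kappa$. Up to a bounded operator $\mathcal L$ is $M^\kappa K$, so polynomials are a core for it. Put $b_i=b_{0,\hat\imath}-b_{0,-\hat\imath}$, with $\hat\imath$ a unit lattice vector. Cubic symmetry allows us to define $d_\kappa$ by

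$$d_\kappa\delta_{ij}=t\gamma\delta_{ij}-\langle b_i,\mathcal L^{-1}b_j\rangle.\tag{20}$$

Given $\eta>0$, choose polynomials $z_i$ within $\eta$ of $-\mathcal L^{-1}b_i$ in the graph norm of $\mathcal L$. On either lattice, attach to $\xi$ the corrector
$$\Phi_r^\perp=\sum_i(\xi_{r+\hat\imath}-\xi_r)z_i(r),$$
dropping operators at sites outside $\Lambda$. Then

$$\|t\gamma\nabla\xi+b^*\Phi^\perp-d_\kappa\nabla\xi\|+\|b\nabla\xi+Q^\perp\Phi^\perp\|\le C\eta\|\nabla\xi\|+C_{\kappa\eta}\|\omega\xi\|.\tag{21}$$

Indeed, both vectors are finite-range linear expressions in $\nabla\xi$. Replacing $\nabla\xi$ at nearby sites by its value at $r$ costs $C_{\kappa\eta}\|\nabla\nabla\xi\|\le C_{\kappa\eta}\|\omega\xi\|$, where we reflect $\xi$ evenly in the half space. In the bulk the remaining coefficients are $\langle b_j,z_i\rangle+(t\gamma-d_\kappa)\delta_{ij}$ and $\mathcal Lz_i+b_i$, which are $O(\eta)$. By (b) the same holds in the half space outside a layer of finite thickness. That layer is controlled by Eq. (9) applied to $\nabla\xi$.

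Take $\Phi'=\Phi$ in Eq. (19), with slowly varying $\xi$ and $\eta\to0$. The lower bound on $Q^\kappa$ then gives $d_\kappa\ge c$, uniformly in $\kappa$.

Let $\bar w_\kappa=\bar w+O(\kappa)$ be the bulk value of $\langle v,M^\kappa_rv\rangle$. For $\|\Theta\|=1$ and $0<\lambda\le1$, take $\xi=(d_\kappa\omega+\bar w_\kappa\lambda)^{-1}\langle v,\Theta\rangle$ with its corrector. Then $\|\xi\|\le C/\lambda$, $\|\nabla\xi\|\le C\lambda^{-1/2}$ and $\|\omega\xi\|\le C$.

Let $\Phi'$ have unit norm in the form $Q^\kappa+\lambda M^\kappa$. Then $\|\nabla\xi'\|+\|\Phi'^\perp\|\le C_\kappa$ and $\|\Phi'\|\le C\lambda^{-1/2}$. The residual $(Q^\kappa+\lambda M^\kappa)(\Phi',\Phi)-\langle\Phi',\Theta\rangle$ equals

$$\big[Q^\kappa(\Phi',\Phi)-d_\kappa\langle\nabla\xi',\nabla\xi\rangle\big]+\lambda\big[\langle\Phi',M^\kappa\Phi\rangle-\bar w_\kappa\langle\xi',\xi\rangle\big]-\langle\Phi'^\perp,\Theta\rangle.$$

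The first bracket is bounded by Eq. (21). By (b) and Eq. (9), the second is at most $C\|\Phi'^\perp\|\|\xi\|+\|\Phi'\|(\eta\|\xi\|+C_{\kappa\eta}\|\nabla\xi\|)$. The residual is thus at most $C_\kappa\eta\lambda^{-1/2}+C_{\kappa\eta}$, and so

$$\big\|(Q^\kappa+\lambda M^\kappa)^{-1}-v(d_\kappa\omega+\bar w_\kappa\lambda)^{-1}v^*\big\|\le C_\kappa\eta\lambda^{-1}+C_{\kappa\eta}\lambda^{-1/2}.\tag{22}$$

For $\lambda\ge1$ both operators are $O(1)$.

Now replace $\lambda$ by $\lambda+K_s$, and note that $K\ge\kappa$ off the hard vacuum. Since $\eta$ is arbitrary,

$$\limsup_{\lambda\to0}\lambda\big\|(Q+\lambda M)^{-1}-\Pi^*[d_\kappa\omega+\bar w_\kappa(K+\lambda)]^{-1}\Pi\big\|\le C\kappa^{1/10}.\tag{23}$$

Compare two values of $\kappa$ on vacuum states with $\omega(q)\simeq\lambda$. This shows that $d_\kappa$ converges as $\kappa\to0$. We call the limit $\bar wD$. It is positive, and it is the same for both lattices.

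To see that $D<D_0$, let $z$ be the first component of $b_1$. Then $\langle b_1,\mathcal L^{-1}b_1\rangle\ge\|z\|^4/\langle z,\mathcal Lz\rangle\ge c\|z\|^2$, because $Q^\kappa\le C\mathcal E$ and $z$ contains a single pair. As $\kappa\to0$, $z$ tends to $-tA_0^\dagger(B_{\hat1}^\dagger-B_{-\hat1}^\dagger)\Omega\ne0$.

To pass to the semigroup, put
$$\mathcal T=\lambda M^{1/2}(Q+\lambda M)^{-1}M^{1/2},\qquad \mathcal T_0=\lambda(H_0+\lambda)^{-1},\qquad \mathcal J=\bar w^{-1/2}M^{1/2}\Pi^*.$$
As $\lambda\to0$, Eq. (23) gives $\mathcal T-\mathcal J\mathcal T_0\mathcal J^*\to0$ in norm, and Eq. (15) gives $\mathcal T_0(\mathcal J^*\mathcal J-1)\mathcal T_0\to0$. Hence $F(\mathcal T)-\mathcal JF(\mathcal T_0)\mathcal J^*\to0$ for every power $F(x)=x^i$, $i\ge1$. By Weierstrass' theorem this extends to $F(x)=e^{1-1/x}$ on $[0,1]$. With $\lambda=1/\tau$ we obtain Eq. (17).

In the bulk, the total spin lowering operator at momentum $q$ creates $\Phi_r=(e^{iq\cdot r}\Omega,0)$. By Eq. (17), its correlation function per site is $\bar w\,e^{-D\omega(q)\tau}+o(1)$, uniformly in $q$. Letting $\tau\to\infty$ at fixed $\tau q^2$ identifies $D$ as the spin stiffness.

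**(iv)** Equation (17) alone is not enough, since its error may be far larger than $\tau^{-5/2}$. We now use spin conservation. Let $f^\dagger=\sum_xp_xf_x^\dagger$, and let $\Phi(\tau)$ represent $e^{-\tau H}c^\dagger_\downarrow\Omega$. The vector $m=M\Phi$ obeys

$$\partial_\tau m=-(K+W^*)m,\qquad m_x(0)=p_x(f_x^\dagger\Omega,\Omega).$$

Thus $m(\tau)=M\mathcal U(\tau-s)m(s)$ and $\mathcal G_\downarrow(2\tau)=\langle m(\tau),M^{-1}m(\tau)\rangle$. The Dyson series in $W^*$ shows that all spatial moments and the fermion number are finite at finite $\tau$, which justifies the manipulations below.

The component $\Pi m$ always contains an odd number of particles and holes. Since $W$ annihilates constant $\phi$,

$$\sum_r\Pi m_r(\tau)=e^{-\tau K}f^\dagger\Omega.\tag{24}$$

Put $y=a_km$ and $F_k=[a_k,W^*]m$. Commuting $a_k$ through Eq. (11) gives

$$\partial_\tau y=-(K+W^*+|\epsilon_k|)y-F_k,\qquad|\langle\Phi,F_k\rangle|\le C\sum_{|j-r|\le1}\big(\|\phi_j-\phi_r\|+\|\chi_j\|\big)\|m_r\|,\tag{25}$$

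for any $\Phi$, uniformly in $k$. For a finite horizon $\tau_*$ define the finite numbers

$$N_1=1+\sup_{\tau\le\tau_*}(1+\tau)^{5/4}\|m\|,\qquad N_2=\sup_k\sup_{\tau\le\tau_*}(1+\tau)^{3/4}\|y\|,\qquad N=N_1+N_2.$$

Let $\rho_r=(1+|r|^2)^{3/2}$, so that $|\nabla\rho|\le C\rho^{2/3}$. Only the bounded hopping term of $Q$ connects different sites. Therefore

$${\rm Re}\,Q(\rho^2\Phi,\Phi)=Q(\rho\Phi)+\tfrac12\sum_{rj}(\rho_r-\rho_j)^2h_{rj}{\rm Re}\langle\psi_r,\psi_j\rangle\ge Q(\rho\Phi)-C\|\rho^{2/3}\Phi\|^2.$$

Equations (16) and (25) give $|\langle\rho^2\Phi,F_k\rangle|\le Q(\rho\Phi)+C\|\rho^{2/3}\Phi\|^2+C\|\rho m\|^2$.

Apply both bounds to $\Phi=M^{-1}y$, and put $Z=\langle\rho y,M^{-1}\rho y\rangle$. Hölder's inequality $\|\rho^{2/3}y\|^2\le\|\rho y\|^{4/3}\|y\|^{2/3}$ and Young's inequality lead to

$$\partial_\tau Z\le\frac{Z}{4(1+\tau)}+C(1+\tau)^2\|y\|^2+C\|\rho m\|^2.\tag{26}$$

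The same inequality holds with $m$ in place of $y$, without the last term. Integrating it first for $m$ and then for $y$ gives $\|\rho m\|\le CN_1(1+\tau)^{1/4}$ and $\|\rho y\|\le CN(1+\tau)^{3/4}$. The Schwarz inequality with weight $(1+|r|^2/s)^3$ then yields, for $1\le s\le\tau_*$,

$$\sum_r(1+|r|)\|y_r(s)\|\le Cs^{5/4}\big(\|y\|+s^{-3/2}\|\rho y\|\big)\le CNs^{1/2}.\tag{27}$$

**(v)** We can now prove Eq. (5). The eigenfunctions of $\omega$ are $e^{iq\cdot r}$, or $\sqrt2\,e^{iq_\parallel\cdot r}\cos q_3(r_3-\frac12)$ in the half space. They equal $\sqrt g+O(|q|(1+|r|))$. By Eqs. (24) and (27), the transform of $\Pi m(s)$ in this basis is

$$\sqrt g\,e^{-sK}f^\dagger\Omega+\Delta(q),\qquad\|a_k\Delta(q)\|\le CN|q|s^{1/2}.$$

The vector $\Delta(q)$ has odd parity and so has no vacuum component. With (a), this gives

$$\|e^{-\tau'K}\Delta(q)\|^2\le\int e^{-2\tau'|\epsilon_k|}\|a_k\Delta(q)\|^2\le CN^2q^2s/\tau'.$$

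Take $\tau\le\tau_*$, $0<\alpha\le\frac12$, $s=\alpha\tau\ge1$ and $\tau'=\tau-s$. Let $\delta(\tau)$ be the supremum of the norm in Eq. (17) over times beyond $\tau/2$. Let $\zeta$ be the vector whose transform is $\sqrt g\,e^{-\tau'D\omega(q)}e^{-\tau K}f^\dagger\Omega$. Since $\mathcal G_\uparrow(\tau)\le C/\tau$, we have $\|\zeta\|\le C\tau^{-5/4}$.

Insert Eq. (17) into $m(\tau)=M\mathcal U(\tau')m(s)$, and use $\int_qq^2e^{-2\tau'D\omega(q)}\le C\tau^{-5/2}$. The result is

$$\|m(\tau)-\bar w^{-1}M\Pi^*\zeta\|\le C\big[\alpha^{1/2}N+\alpha^{-5/4}\delta(\tau)N_1\big]\tau^{-5/4}.\tag{28}$$

For $y$ we use Duhamel's formula from $s$ to $\tau$. The transform of $\Pi y(s)$ has norm at most $C(1+N|q|s^{1/2})$. The spectral theorem and Eq. (16) give $\mathcal E(e^{-uH}\Phi)\le C\|\Phi\|^2/u$. By duality and Eq. (25), $\|M\mathcal U(u)F_k\|\le Cu^{-1/2}\|m\|$. Hence

$$\|y(\tau)\|\le C\big[1+\alpha^{1/2}N+\alpha^{-3/4}\delta(\tau)N_2+\alpha^{-5/4}N_1\big]\tau^{-3/4}.\tag{29}$$

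The constants in Eqs. (28) and (29) do not depend on $\alpha$ or $\tau_*$, and on any fixed time interval $m$ and $y$ are bounded.

In Eq. (29), choose $\alpha$ small and then $\tau$ large, so that the total coefficient of $N_2$ is below $1/2$. This gives $N_2\le C_1N_1$, with $C_1$ independent of $\tau_*$. Insert this in Eq. (28). Choose a new $\alpha$ and a new lower limit for $\tau$, so that the total coefficient of $N_1$ is below $1/2$. Then $N_1$ and $N_2$ are bounded uniformly in $\tau_*$.

The right side of Eq. (28) is therefore $C[\alpha^{1/2}+o(1)]\tau^{-5/4}$. Since $\mathcal E(\zeta)\le C\tau^{-7/2}$, Eq. (15) gives $\langle\zeta,w\zeta\rangle=\bar w\|\zeta\|^2+o(\tau^{-5/2})$. It follows that

$$\mathcal G_\downarrow(2\tau)=\frac{\|\zeta\|^2}{\bar w}+\big[O(\alpha^{1/2})+o(1)\big]\tau^{-5/2},\qquad\|\zeta\|^2=\frac{g\,\mathcal G_\uparrow(2\tau)}{[8\pi D(1-\alpha)\tau]^{3/2}}[1+o(1)].$$

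Letting $\tau\to\infty$ and then $\alpha\to0$ proves Eq. (5).

**(vi)** It remains to compute the current. Let electrons flow from left to right. Reverse processes are forbidden at zero temperature, because all excitation energies are nonnegative. The left electrode emits only majority electrons, which enter the right one as $\cos(\theta/2)c^\dagger_\uparrow+\sin(\theta/2)c^\dagger_\downarrow$. The two final states have different $S^z$ and do not interfere. This gives Eq. (6), with $I_P=I_\uparrow$ and $I_{AP}=I_\downarrow$, where the golden rule reads

$$I_\sigma=\frac{2\pi e}{\hbar}\int_{[0,eV]}{\rm tr}\big[\mathcal W(eV-E)\,d\nu_\sigma(E)\big].\tag{30}$$

Here $\nu_\sigma$ is the matrix spectral measure of the vectors $c^{R\dagger}_{x'\sigma}\Omega$, and $\mathcal W_{x'y'}(E)=\sum_{xy}T_{x'x}\bar T_{y'y}\langle f_y^\dagger\delta(E-K)f_x\rangle_L$. The matrix $\mathcal W$ is positive, and it is continuous by (a).

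By Eq. (5), ${\rm tr}\,\nu_\downarrow([0,E])=O(E^{5/2})$. Replacing $\mathcal W(eV-E)$ by $\mathcal W(0)$ thus changes $I_\downarrow$ by $o(V^{5/2})$, and similarly $I_\uparrow$ by $o(V)$. Since $\mathcal W(0)$ is a sum of positive rank-one matrices, Eq. (5) applies to the Laplace transforms of the measures ${\rm tr}[\mathcal W(0)\nu_\sigma]$.

Karamata's theorem [15] states that a positive measure on $[0,\infty)$ with Laplace transform $\sim C\tau^{-\beta}$ as $\tau\to\infty$ has mass $\sim CE^\beta/\Gamma(\beta+1)$ on $[0,E]$ as $E\to0$. Taking $\beta=1$ and $\beta=5/2$, with $\Gamma(7/2)=15\sqrt\pi/8$, gives Eq. (7). This completes the proof.

We now compare with the mean-field result. Integrating Eq. (3) gives Eq. (7) with $g=1$ and $D=D_0$. The exact AP current is larger by the factor $g(D_0/D)^{3/2}$, which always exceeds $g$. Equation (3) also contains a magnon term at $\theta=0$. Equation (6) shows that this term is absent, in agreement with the lowest order argument of Ref. [8].

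With $R=V/I$, the TMR diverges at low bias as $(15\pi^2\bar w/g)(D/eV)^{3/2}$. The barrier drops out, and $J_H$ and $U$ enter only through $D$. The magnetization and the stiffness measured by neutron scattering therefore fix the coefficient with no free parameter.

The absence of vertex corrections has a simple origin. It was noted in Ref. [4] that an electron antiparallel to one local spin joins the state of maximal total spin with probability $1/(2S+1)$. After an imaginary time $\tau$, the reversed spin is shared by a region of effective volume $(4\pi D\tau)^{3/2}/g$. The prefactor in Eq. (5) is the same probability, with the local spin replaced by the total spin of that region. Equation (24) fixes the amplitude of the process, and Eq. (14) prevents soft pairs from changing it. A free surface halves the volume, as in the spin wave theory of the surface magnetization [16].

Finally, we state the limits of the result. It concerns zero temperature and finite contacts, or incoherent sums of them. It gives the asymptotic current, not the pointwise behavior of $dI/dV$, and it does not estimate the width of the asymptotic window. That window may be narrow if the surface exchange is weakened [17]. We have shown that $S_c$ is finite but have not computed it. That $S=3/2$ exceeds $S_c$ at manganite fillings remains a premise, as it is in Ref. [4].
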